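\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[comma,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSd}{\mathcal{S}^\dagger}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cNd}{\mathcal{N}^\dagger}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\set}[1]{\{#1\}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Odd Cycles and the Syllogistic with Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pratt-Hartmann proved that, once the classical syllogistic is allowed
to count up to any fixed positive bound, no finite set of syllogistic
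rules is sound and complete for it, even with {\em reductio ad
absurdum}. We give a short, self-contained proof of this theorem,
the same for every bound, based on the fact that an odd cycle cannot
be coloured with two colours.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The {\em numerical syllogistic}, whose study goes back
to~\citet{demorgan47}, has the sentence-forms
\begin{equation*}
\begin{array}{lll}
\mbox{At most $i$ $p$s are $q$s} & & \mbox{More than $i$ $p$s are $q$s}\\
\mbox{At most $i$ $p$s are not $q$s} & & \mbox{More than $i$ $p$s are not $q$s},
\end{array}
\end{equation*}
with $p$ and $q$ ranging over count nouns and $i$ over the
non-negative integers. Its {\em extended} variant also admits
``non-$p$s'' as a subject. Allowing only $i = 0$ gives the {\em
classical syllogistic}, and allowing $i \leq 1$ gives the {\em
syllogistic with unity}.

Finitely many rules suffice to derive all valid arguments of the
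classical syllogistic \citep{corcoran72,smiley73} and of its extended
variant \citep{phm09}. For the numerical syllogistic they do not, even
if indirect proof is permitted \citep{ph09}. \citet{ph11} showed that
this failure occurs already in the syllogistic with unity, and more
generally whenever the numbers are bounded by a fixed $z \geq 1$, in
both the ordinary and the extended variant.

Our aim is to give a simpler proof of this last theorem. We use the
argument
\begin{equation}
\begin{array}{ll}
\mbox{At most 1 $o$ is a $p_0$} & \\
\mbox{At most 1 $o$ is not a $p_0$} & \\
\mbox{Some $o$ is a $p_i$} & (0 \leq i \leq n-1)\\
\mbox{No $p_i$ is a $p_{i+1}$} & (0 \leq i \leq n-2)\\
\hline
\mbox{Some $p_{n-1}$ is a $p_0$,} &
\end{array}
\label{eq:argument}
\end{equation}
where $n$ is odd. It is valid: there are at most two $o$s, and if the
conclusion failed they would serve as the colours in a 2-colouring of
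a cycle of length $n$. We show that sound rules with fewer than $n$
nouns each cannot derive it.

The overall strategy is that of~\citet{ph09,ph11}: find an
unsatisfiable set of formulas which decides every formula, contains no
absurdity, and is closed under the given rules. The work lies in
producing such a set. In~\citet{ph11}, the only earlier proof of the
theorem known to us, it is listed as twenty-one families of formulas,
and these are checked one by one against specially built models. Here
we start from the models and read the set off from them. Each model is
a cycle of length $n$, in which the $p_i$ denote the maximum
independent sets and $o$ denotes an edge. Only this edge varies from
model to model, so that a single parity observation replaces the case
analysis. We need no lemmas transforming derivations, and no separate
treatment of the different languages or of the case $z > 1$.

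The ingredients of the example have precedents. The first two premises
of~\eqref{eq:argument} are the device used in~\citet{ph11} to bound a
set by two. Graph colouring is expressed by numerical sentences
in~\citet[Lemma~1]{ph08}, with three colours, in order to prove
NP-hardness. Odd cycles are a familiar source of constraints that can
be met locally but not globally, as in Specker's parable and its
generalizations \citep[see][]{lsw11}; and their maximum independent
sets give their standard fractional colouring
\citep[see][Ch.~3]{su97}. The proof below does not depend on any of
these results.

\section{Syntax and semantics}
\label{sec:synsem}

The definitions in this section and the next follow~\citet{ph11}. Let
$\bP$ be a countably infinite set of {\em atoms}. The {\em literals}
are the atoms $p$ and their complements $\bar{p}$. For $z \geq 0$, the
language $\cSd_z$ consists of the {\em formulas}
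\begin{equation*}
\exists_{\leq i}(\ell,m) \qquad\qquad \exists_{> i}(\ell,m),
\end{equation*}
with $\ell$, $m$ literals and $0 \leq i \leq z$. The order of the two
arguments is disregarded. The language $\cS_z$ consists of those
formulas of $\cSd_z$ in which at least one argument is an atom.
Dropping the bound $z$ gives the languages $\cNd$ and $\cN$,
respectively. Note that no formula contains more than two atoms.

A {\em structure} $\fA$ has a non-empty domain $A$, and assigns to each
atom $p$ a set $p^\fA \subseteq A$. We put $\bar{p}^\fA = A \setminus
p^\fA$, and define truth by
\begin{align*}
\fA \models \exists_{\leq i}(\ell,m) & \quad\text{iff}\quad |\ell^\fA \cap m^\fA| \leq i,\\
\fA \models \exists_{> i}(\ell,m) & \quad\text{iff}\quad |\ell^\fA \cap m^\fA| > i.
\end{align*}
A set of formulas $\Theta$ is {\em satisfiable} if some structure makes
all its members true, and $\Theta \models \theta$ means that every such
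structure makes $\theta$ true.

The {\em negation} $\bar{\phi}$ of a formula $\phi$ is obtained by
exchanging $\exists_{\leq i}$ and $\exists_{> i}$. Each of our
languages is closed under negation, and each structure makes exactly
one of $\phi$, $\bar{\phi}$ true. The formulas $\exists_{>
i}(p,\bar{p})$ are called {\em absurdities}. They are false in every
structure, and $\bot$ stands for any one of them.

\section{Syllogistic proof systems}
\label{sec:proof}

Let $\cL$ be one of the above languages. A {\em syllogistic rule} in
$\cL$ has the form $\set{\theta_1, \dots, \theta_k}/\theta$, where $k
\geq 0$, and the {\em antecedents} $\theta_1, \dots, \theta_k$ and {\em
consequent} $\theta$ belong to $\cL$. It is {\em sound} if
$\set{\theta_1, \dots, \theta_k} \models \theta$. An {\em instance} of
the rule is the result of applying a map $g: \bP \rightarrow \bP$ to
all its atoms. An instance has no more distinct atoms than the rule
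itself. Moreover, instances of sound rules are sound, since $g(\phi)$
is true in $\fA$ exactly when $\phi$ is true in the structure over $A$
that interprets each atom $p$ as $g(p)^\fA$.

A set $\sX$ of rules in $\cL$ determines the {\em indirect derivation
relation} $\Vdash_\sX$, between subsets of $\cL$ and members of $\cL$,
generated inductively by three clauses:
\begin{enumerate}
\item $\Theta \Vdash_\sX \theta$ whenever $\theta \in \Theta$;
\item $\Theta_1 \cup \dots \cup \Theta_k \Vdash_\sX \theta$ whenever
  $\set{\theta_1, \dots, \theta_k}/\theta$ is an instance of a rule in
  $\sX$ and $\Theta_j \Vdash_\sX \theta_j$ for $1 \leq j \leq k$;
\item $\Theta \Vdash_\sX \bar{\psi}$ whenever $\Theta \cup \set{\psi}
  \Vdash_\sX \bot$ for some absurdity $\bot$.
\end{enumerate}
The third clause is {\em reductio ad absurdum}. We call $\Vdash_\sX$
{\em sound} if it is included in the relation $\models$ on $\cL$, and
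{\em complete} if it includes that relation. By the first two clauses,
the consequent of any rule in $\sX$ is derivable from its antecedents.
Hence, if $\Vdash_\sX$ is sound, so is every rule in $\sX$.

\section{No finite syllogistic system for $\cS_z$ or $\cSd_z$}
\label{sec:main}

The following statement comprises Theorem~4.1 and Corollary~4.7
of~\citet{ph11}.

\begin{theorem}
\label{theo:main}
Let $z \geq 1$, and let $\cL$ be $\cS_z$ or $\cSd_z$. For no finite set
$\sX$ of syllogistic rules in $\cL$ is $\Vdash_\sX$ both sound and
complete.
\end{theorem}

\begin{proof}
Let $\sX$ be a finite set of sound rules in $\cL$. Choose an odd $n
\geq 3$ such that each rule in $\sX$ has fewer than $n$ distinct atoms.
Take distinct atoms $o, p_0, \dots, p_{n-1}$, with subscripts read in
$\Zn$, the integers modulo $n$. Let $\Delta \subseteq \cS_1 \subseteq
\cL$ consist of the formulas
\begin{align}
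\label{eq:two}
& \exists_{\leq 1}(o,p_0), \quad \exists_{\leq 1}(o,\bar{p}_0)\\
\label{eq:meet}
& \exists_{> 0}(o,p_i) & & (i \in \Zn)\\
\label{eq:disjoint}
& \exists_{\leq 0}(p_i,p_{i+1}) & & (i \in \Zn).
\end{align}
These are the premises of~\eqref{eq:argument} and the negation of its
conclusion.

\begin{claim}
\label{claim:unsat}
No structure satisfies $\Delta$.
\end{claim}
\begin{proof}
In a structure $\fA$ satisfying $\Delta$, we have $|o^\fA| \leq 2$
by~\eqref{eq:two}. Using~\eqref{eq:meet}, choose $a_i \in o^\fA \cap
p_i^\fA$ for each $i \in \Zn$. By~\eqref{eq:disjoint}, $a_i \neq
a_{i+1}$ for all $i$. The $a_i$ therefore alternate between two values,
and, as $n$ is odd, $a_0 = a_2 = \dots = a_{n-1}$. This contradicts
$a_{n-1} \neq a_0$.
\end{proof}

It remains to show that no absurdity is derivable from $\Delta$. For
$i \in \Zn$, define the subset
\begin{equation*}
P_i = \set{i+2,\ i+4,\ \dots,\ i+n-1}
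\end{equation*}
of $\Zn$. Thus, for $1 \leq k \leq n$, the element $i+k$ lies in $P_i$
exactly when $k$ is even. Now $P_{i+1} = \set{i+3, i+5, \dots, i+n}$
involves only odd values of $k$; and a pair $\set{t,t+1}$ with $t \neq
i$ has the form $\set{i+k, i+k+1}$ with $1 \leq k < n$. Hence
\begin{equation}
\label{eq:parity}
P_i \cap P_{i+1} = \emptyset,
\qquad\text{and}\qquad
|\set{t,t+1} \cap P_i| = 1 \ \text{ whenever } t \neq i.
\end{equation}
For $t \in \Zn$, let $\fB_t$ be the structure with domain $\Zn$ in
which
\begin{equation*}
o^{\fB_t} = \set{t,t+1}, \qquad\qquad p_i^{\fB_t} = P_i \quad (i \in \Zn),
\end{equation*}
and all other atoms denote the empty set.

\begin{claim}
\label{claim:agree}
If neither $p_s$ nor $p_t$ occurs in the formula $\phi$, then $\fB_s
\models \phi$ if and only if $\fB_t \models \phi$.
\end{claim}
\begin{proof}
The two structures agree on all atoms but $o$, so we may assume that
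$o$ occurs in $\phi$. Then the atoms of $\phi$ lie in $\set{o,q}$, for
some atom $q \notin \set{o,p_s,p_t}$. In both structures, the domain
has $n$ elements, $o$ has two elements, and $q$ denotes the same set.
The intersection of $o$ and $q$ also has the same size in both: this
is 1 if $q$ is one of the $p_i$, by~\eqref{eq:parity}, and 0 otherwise.
So each of the four regions of the Venn diagram of $o$ and $q$ has the
same size in $\fB_s$ as in $\fB_t$, and these sizes determine the
truth-value of $\phi$.
\end{proof}

Since $n \geq 3$, every formula omits some $p_t$. By
Claim~\ref{claim:agree}, we may therefore define a set $\Gamma
\subseteq \cL$ by the condition
\begin{equation}
\label{eq:gamma}
\phi \in \Gamma \quad\text{iff}\quad \fB_t \models \phi,
\qquad \text{for any $t$ such that $p_t$ does not occur in $\phi$.}
\end{equation}
No absurdity belongs to $\Gamma$, since none is true in any $\fB_t$.
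For each $\phi \in \cL$, one of $\phi$, $\bar{\phi}$ belongs to
$\Gamma$, since the same $t$ serves for both. Finally, $\Delta
\subseteq \Gamma$. Indeed, by~\eqref{eq:parity}, the
formulas~\eqref{eq:disjoint} hold in every $\fB_t$; and for $t \neq i$,
exactly one of the two elements of $o^{\fB_t}$ lies in $P_i$, which
accounts for~\eqref{eq:two} and~\eqref{eq:meet}.

\begin{claim}
\label{claim:closed}
If $\Theta \Vdash_\sX \theta$ and $\Theta \subseteq \Gamma$, then
$\theta \in \Gamma$.
\end{claim}
\begin{proof}
We argue by induction on the definition of $\Vdash_\sX$. Clause~1 is
immediate.

For Clause~2, let $\set{\theta_1, \dots, \theta_k}/\theta$ be the
instance used. By inductive hypothesis, each $\theta_j$ is in $\Gamma$.
The instance has fewer than $n$ distinct atoms, so some $p_t$ occurs
nowhere in it. By~\eqref{eq:gamma}, all the $\theta_j$ are true in
$\fB_t$. The instance is sound, so $\theta$ is true in $\fB_t$, and
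by~\eqref{eq:gamma} again, $\theta \in \Gamma$.

For Clause~3, we have $\theta = \bar{\psi}$, where $\Theta \cup
\set{\psi} \Vdash_\sX \bot$. Were $\psi$ in $\Gamma$, the inductive
hypothesis would put $\bot$ in $\Gamma$, which is impossible. Hence
$\bar{\psi} \in \Gamma$.
\end{proof}

Let $\bot$ be any absurdity of $\cL$. Then $\Delta \models \bot$, by
Claim~\ref{claim:unsat}. But $\Delta \subseteq \Gamma$ and $\bot \notin
\Gamma$, so $\Delta \nVdash_\sX \bot$, by Claim~\ref{claim:closed}.
Therefore $\Vdash_\sX$ is not complete.
\end{proof}

The same proof shows that it does not help to admit infinitely many
rules, or arbitrarily large numbers within derivations, as long as the
number of antecedents stays bounded.

\begin{corollary}
\label{cor:bounded}
Let $\cL$ be any of $\cS_z$, $\cSd_z$ \textup{(}$z \geq 1$\textup{)},
$\cN$ or $\cNd$, and let $r \geq 0$. Let $\sX$ be a possibly infinite
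set of sound rules in $\cL$, each with at most $r$ antecedents. Then
there is a finite, unsatisfiable set of $\cS_1$-formulas from which
$\Vdash_\sX$ derives no absurdity.
\end{corollary}
\begin{proof}
The proof of Theorem~\ref{theo:main} makes no use of the upper bound on
numerical subscripts, and uses the finiteness of $\sX$ only to choose
$n$. Each rule now has at most $2r+2$ distinct atoms, so we may take
$n = 2r+3$.
\end{proof}

Corollary~\ref{cor:bounded} applies in particular to any finite list of
sound rule schemata, each having a fixed number of antecedents but
variable numerical subscripts. It thus also yields incompleteness
results for $\cN$ and $\cNd$ of the kind first obtained
in~\citet{ph09}.

\end{document}
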